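\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Int}{\operatorname{Int}}

\title{$M$-curves with deep nests and their adjoint curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A real plane $M$-curve of degree $m$ has a deep nest if it has a nest of depth
$\lfloor m/2\rfloor-1$. We study the curves whose empty ovals all lie in the two
innermost levels of such a nest. For $m=9$, these are the curves with deep nest and
no outer ovals. We prove that they exist in no degree $m\ge 10$, and that in degree 9
they have exactly ten complex schemes and always three $O_1$-jumps. We also obtain two
restrictions in degree 9 that hold for any number of outer ovals. The main tool is an
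auxiliary curve of degree $m-3$ with prescribed signs on the ovals.
\end{abstract}

\section{Introduction}

Let $A$ be a non-singular real algebraic plane curve of degree $m=2k+\eta$, with
$\eta\in\{0,1\}$. Its real part $\R A$ consists of ovals and, when $m$ is odd, of one
pseudo-line $\J$. There are at most $(m-1)(m-2)/2+1$ components, and $A$ is an
{\em $M$-curve\/} when this bound is reached. Hilbert's sixteenth problem asks for the
{\em real schemes\/} (isotopy types) of these curves. We write them in Viro's notation
\cite{vi1}. A nest of depth $k-1$ is called {\em deep\/}.

In degree 9, the $M$-schemes with a deep nest are
$\langle\J\amalg\alpha\amalg1\langle\beta\amalg1\langle\gamma\rangle\rangle\rangle$,
with $\alpha+\beta+\gamma=26$. Restrictions on them were found by Korchagin \cite{ko}
and Orevkov \cite{or2}. For $\alpha=0$, Fiedler-Le Touz\'e \cite{flt} proved that $\beta$
and $\gamma$ are even, and reduced the possible complex schemes to three families with
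29 members in all. Orevkov \cite[\S7]{or3} constructed curves with $\beta=4,6,\dots,22$
and excluded $\beta=24$, which completed the list of real schemes with $\alpha=0$.

We solve the corresponding problem in every degree $m\ge9$, complex orientations
included. For $m\ge10$, all the analogous real schemes are prohibited, whatever the
parity of $\beta$ and $\gamma$ (Theorem 1). For $m=9$, only the ten complex schemes of
Orevkov's curves occur, and the empty ovals always form eight groups of odd size
(Theorem 2). Theorem 3 gives two restrictions in degree 9 with no assumption on $\alpha$.
We do not classify the real schemes of degree 9 with $\alpha>0$.

The arguments with lines and conics (Lemmas 1--3) adapt those of \cite{flt} to arbitrary
degree. In place of the pencils of cubics used there, we construct an adjoint curve, of
degree $m-3$, from a harmonic function on one half of $A$. We then apply classical
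restrictions {\em to the adjoint curve\/}. The idea of comparing the sign of a holomorphic
form with the complex orientation is taken from Orevkov \cite{or4}, who was inspired by
Kummer and Shaw \cite{ks}. This step needs $A$ to be algebraic, and we claim nothing about
pseudoholomorphic curves.

We now recall the results that will be used. If $A$ is dividing, as all $M$-curves are,
$\R A$ cuts the complex curve into halves $A_+$, $A_-$, and we give $\R A$ its {\em complex
orientation\/} as the boundary of $A_+$. Each oval $O$ has a sign $\epsilon(O)=\pm1$.
For odd $m$, it is negative if $[O]=2[\J]$ in the M\"obius band bounded by $O$. For even
$m$, an outermost oval is negative, and an oval inside it is negative if the two turn in
the same direction. For $x\notin\R A$, put
\[
n_A(x)=\eta-2\sum_{O\,:\ x\in\Int O}\epsilon(O).
\]

\begin{description}
\item[Rokhlin--Mishachev formula \cite{ro,zv,vi2}:]
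{\em For a dividing curve of degree $m$,
\[
\sum_R n_A(R)^2\chi(R)=m^2,
\]
where $R$ runs over the components of $\R P^2\setminus\R A$. For a curve with only
imaginary nodes and dividing normalization, the right-hand side becomes $m^2-4\sigma$,
where $\sigma$ is the number of nodes at which the two halves meet.}

\item[Fiedler theorem \cite{fi}:]
{\em Let a line turn about a point inside an empty oval $P$ of a dividing curve, always
meeting the union of $P$, the non-empty ovals and $\J$ in at least $m-2$ points. Then two
empty ovals met consecutively turn in opposite directions in the sector swept out between
them.}

\item[Orevkov formulas {\cite[Theorem 1.5A]{or1}}:]
{\em Let $A$ be an $M$-curve with a deep nest, having $l_+$ positive and $l_-$ negative
non-empty ovals. Let $t$ be the sum of the signs of all empty ovals, and $t(O)$ the sum
over those inside a non-empty oval $O$. Then\/}
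\[
\sum_{\epsilon(O)=1}t(O)=-l_+^2,\qquad
\sum_{\epsilon(O)=-1}t(O)+\frac{\eta t}{2}=l_-^2+\eta l_- .
\]

\item[Orevkov inequalities {\cite[Theorem 1.1]{or4}}:]
{\em Let $A$ be an $M$-curve of degree $2k+1\ge3$. Give $\J$ the class $+1$, and give an
oval $O$ surrounded by $d$ ovals the class $(-1)^d\epsilon(O)$. Then each class contains
at least $k(k+1)/2$ components.}
\end{description}

We also use the classical fact that no sextic has an oval surrounding ten other ovals
(see \cite{vi1}).

\section{Restrictions}

\subsection{Definitions and results}

From now on, $A$ is an $M$-curve of degree $m\ge9$ with a deep nest. When $m$ is even,
$\J$ is to be omitted from all lists of components. By Bezout's theorem, the non-empty
ovals form a single nest $O_1,\dots,O_{k-2}$, which we number from the inside. Put
$\epsilon_i=\epsilon(O_i)$.

An empty oval is {\em inner\/} if it lies inside $O_1$, and {\em median\/} if it lies
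between $O_1$ and $O_2$. Let $\gamma$ and $\beta$ be the numbers of inner and median
ovals, and $\alpha$ the number of empty ovals outside $O_2$. Let $c$, $b$, $a$ be the
respective sums of their signs. The total number of empty ovals is even:
\[
N=\alpha+\beta+\gamma=
\begin{cases}2k^2-2k+2&\text{if } m=2k+1,\\ 2k^2-4k+4&\text{if } m=2k.\end{cases}
\]

Identify the disc $\Delta=\Int O_2$ with one of its two lifts to the sphere $S^2$, so that
its points are unit vectors. We write $[PQ]$ for the shorter great arc between two such
points. A path in $\R P^2$ with ends in $\Delta$ is {\em odd\/} if it lifts to a path from
$\Delta$ to $-\Delta$. Put
\[
w=m-6.
\]
The preimage of $O_2\cup\dots\cup O_{k-2}\cup\J$ consists of $w$ disjoint circles
separating $\Delta$ from $-\Delta$. An odd path therefore meets this union at least $w$
times.

Mark a point inside each empty oval, in general position, and denote it by the same letter
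as the oval. A line that passes through two ovals of $\Delta$ and meets $\Int O_1$ has
$w+2+4=m$ forced intersections with $A$. Hence it meets no third empty oval, and it meets
each of $\Delta$ and $\Int O_1$ in one interval. In particular, for inner ovals $B,D$ we
have $[BD]\subset\Int O_1$. Also, when $B$ is inner and $P,Q$ are ovals of $\Delta$, the
sign of $\det(B,P,Q)$ does not depend on the marked points. Points $P_1,\dots,P_n$ of
$\Delta$ are in {\em convex position\/}, in this order, if all $\det(P_h,P_i,P_j)$ with
$h<i<j$ have the same sign.

A line through $P\in\Delta$ lifts to two opposite {\em meridians\/} from $P$ to $-P$. As
the line moves in the pencil $\F_P$ based at $P$, we follow the meridians by continuity.
There is a {\em $\J$-jump\/} between two ovals of $\Delta$ if they are met by opposite
meridians. We keep this name for even $m$. When Fiedler's theorem applies, two consecutive
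ovals with no $\J$-jump between them have opposite signs.

Three median ovals {\em surround\/} an inner oval $B$ if $\F_B$ has three $\J$-jumps over
them in a full turn of the pencil. Equivalently, $B$ or $-B$ is a positive linear
combination of the three points.

The next two definitions follow \cite{flt}.

\begin{definition}
An {\em $O_1$-jump\/} is a quadruple $(B,X,D,Y)$, with $B,D$ inner and $X,Y$ median, such
that the line $XY$ crosses $[BD]$.
\end{definition}

\begin{lemma}
(1) On a conic through five marked points, no arc joining two inner marked points is odd.
Any four inner ovals, suitably ordered, are in convex position.

(2) The ovals of an $O_1$-jump are in convex position in the order $B,X,D,Y$. Together with
any fifth oval of $\Delta$, suitably inserted, they are still in convex position.
\end{lemma}

{\em Proof:\/}
Let $Q$ be a conic through five marked points. It lifts to two convex curves. So if $Q$
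has no odd arc between certain points of $Q\cap\Delta$, these points are in convex position.

Suppose that $Q$ has an odd arc. The complementary arc is odd as well, so $Q$ has at least
$2w+10=2m-2$ intersections with $\R A\setminus O_1$, and at most two with $O_1$. Any two
inner points of $Q$ are then joined by an arc contained in $\Int O_1$, so neither arc
between them is odd. This gives (1).

If $Q$ passes through the ovals of an $O_1$-jump, an arc from $B$ to $D$ in $\Int O_1$
would meet the line $XY$ at a third point. Hence $Q$ has no odd arc. This gives (2), since
$XY$ separates $B$ from $D$. $\Box$

\begin{lemma}
Assume that $A$ has an $O_1$-jump, or that $\alpha=\beta=0$. The empty ovals of $\Delta$
have a cyclic ordering such that $\det(B,P,Q)>0$ for every cyclically ordered triple with
$B$ inner. If $\alpha=0$, the signs alternate along this ordering, and so $b+c=0$.
\end{lemma}

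{\em Proof:\/}
Call a pair of inner ovals {\em good\/} if any four empty ovals of $\Delta$ containing it
are in convex position, in some order. If $\beta=0$, all pairs are good by Lemma 1(1).

Let $(B,X,D,Y)$ be an $O_1$-jump. By Lemma 1(2), we obtain another $O_1$-jump if we
substitute any further median oval for the one of $X,Y$ on the same side of $BD$. It
follows from Lemma 1 that the pair $B,D$ is good. Likewise, any further inner oval can be
substituted for one of $B,D$, and so forms a good pair with the other.

For a good pair $B,D$, write $P<_BQ$ if $\det(B,P,Q)>0$. This relation is transitive on
each side of the line $BD$. Moreover, $P<_BD<_BQ$ implies $P<_BQ$ by convexity. It is
therefore a linear ordering, which we close up by inserting $B$. Convexity of the
quadruples $B,D,P,Q$ shows that $<_D$ gives the same cyclic ordering. Hence all inner ovals
give the same one.

Now let $\alpha=0$, and let $P,Q$ be consecutive. There is an inner oval $B\ne P,Q$. The
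meridians of $B$ through the other empty ovals span an angle less than $\pi$. So $\F_B$
meets $P$ and $Q$ consecutively, without $\J$-jump, and Fiedler's theorem applies. $\Box$

\begin{definition}
Let $A$ have an $O_1$-jump. A {\em group\/} is a maximal run of inner ovals, or of median
ovals, in the cyclic ordering. If there are $2r$ groups, the {\em number of
$O_1$-jumps\/} of $A$ is $r-1$.
\end{definition}

\begin{theorem}
An $M$-curve of degree $m\ge10$ with a deep nest has an empty oval outside $O_2$. In other
words, none of the $N$ real schemes
\[
\langle\J\amalg1\langle\cdots1\langle\beta\amalg1\langle\gamma\rangle\rangle\cdots\rangle\rangle,
\qquad \beta+\gamma=N,\quad \beta\ge0,\ \gamma\ge1,
\]
with $k-2$ non-empty ovals (and without $\J$ for even $m$) is realizable in degree $m$.
\end{theorem}

\begin{theorem}
Let $A$ be an $M$-curve of degree 9 with a deep nest and no outer ovals. Then
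$\beta\in\{4,6,\dots,22\}$, and the complex scheme of $A$ is
\[
\Big\langle\J\amalg1_+\Big\langle\big(\tfrac{\beta+4}{2}\big)_+\amalg
\big(\tfrac{\beta-4}{2}\big)_-\amalg1_+\Big\langle\big(\tfrac{\gamma-4}{2}\big)_+\amalg
\big(\tfrac{\gamma+4}{2}\big)_-\Big\rangle\Big\rangle\Big\rangle .
\]
Moreover, $A$ has exactly three $O_1$-jumps, and each of its eight groups contains an odd
number of ovals.
\end{theorem}

Orevkov's ten curves realize all of these complex schemes. So the list in Theorem 2 is
exact, and the bound $m\ge10$ in Theorem 1 is sharp. Of the two other families left open in
\cite{flt}, the one with $O_1$-jumps can also be excluded by the Orevkov inequalities. The
family without $O_1$-jumps satisfies these inequalities.

\begin{theorem}
Let $A$ be an $M$-curve of degree 9 with a deep nest and any number of outer ovals.
\begin{enumerate}
\item The curve $A$ has at most three $O_1$-jumps.
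\item If three median ovals surround an inner oval, then $c=-\epsilon_1$. In particular,
$\gamma$ is odd.
\end{enumerate}
\end{theorem}

\subsection{Lemmas}

\begin{lemma}
Assume that $\alpha=0$, $\beta\ge1$, and that $A$ has no $O_1$-jump. Then $|c|\le1$.
Moreover, there is an inner oval $C$ such that $\F_C$ meets the other inner ovals
consecutively and without $\J$-jump.
\end{lemma}

{\em Proof:\/}
A triangle with inner vertices has its sides in $\Int O_1$, so it lies in $\Int O_1$. The
convex hull $\Pi$ of the inner points is thus a polygon, possibly degenerate, contained in
$\Int O_1$. By assumption, no line through two median points meets $\Pi$. Fix a median oval
$X$. While sweeping out $\Pi$, the pencil $\F_X$ meets the inner ovals consecutively and
without $\J$-jump. Hence $|c|\le1$.

Let $C$ be the first inner oval met. It is a vertex of $\Pi$, so it suffices to show that
no line $CY$, with $Y$ median, separates two inner points $B,B'$. Suppose that one does.
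Then $Y\ne X$, and we take $XY$ as the line at infinity. The conic through $X,Y,B,B',C$ is
a hyperbola, and $B,B',C$ lie on the same branch by Lemma 1(1). The projections from $X$
and from $Y$ are both monotone on this branch. But $C$ is the middle point for the second
projection and not for the first, a contradiction. $\Box$

\medskip
We turn to adjoint curves. Let $F(x,y,z)=0$ be an equation of $A$. The real holomorphic
1-forms on $A$ are the forms
\[
\omega_H=H\,\frac{x\,dy-y\,dx}{F_z},
\]
where $H$ is a real homogeneous polynomial of degree $m-3$. For a suitable orientation of
$S^2$, the form $\omega_H$ orients the lift of $\R A$ as the boundary of $\{F>0\}$ where
$H>0$, and in the opposite way where $H<0$. Prescribing the sign of $H$ on a component is
therefore the same as prescribing the orientation that $\omega_H$ gives it.

\begin{lemma}
Let $\Gamma$ be a union of components of $\R A$, with an orientation that is neither the
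complex orientation nor its reverse. There is an $H$ such that $\omega_H$ has no zero on
$\Gamma$, induces the given orientation there, and changes sign on every other component
of $\R A$.
\end{lemma}

{\em Proof:\/}
Consider the harmonic functions on $A_+$ that are constant on each boundary component,
equal to $1$ where the orientation of $\Gamma$ is the complex one, and equal to $-1$ on the
rest of $\Gamma$. Choose the remaining constants so as to minimize the Dirichlet integral.
The resulting function $u$ is not constant, and by Green's formula it has zero flux through
each component outside $\Gamma$.

By Hopf's lemma, the outward normal derivative $\partial_\nu u$ is strictly positive along
any component where $u$ is maximal, and strictly negative along any component where $u$ is
minimal. Such components have non-zero flux, so they belong to $\Gamma$. Thus $\max u=1$
and $\min u=-1$, and $\partial_\nu u$ has the sign of $u$ at every point of $\Gamma$.

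The form ${*du}-i\,du$ is holomorphic, and along the boundary it equals the real form
$\partial_\nu u\,ds$. It extends by reflection to a real holomorphic form $\omega_H$, which
behaves as required on $\Gamma$. On any other component it has integral zero and is not
identically zero, so it changes sign. $\Box$

\medskip
The conditions in Lemma 4 are open. We may thus assume that the curve $H=0$, also denoted
by $H$, is non-singular and transverse to $A$. When $m$ is even, signs of $H$ are read on
the lift of the disc bounded by $O_{k-2}$ that contains $\Delta$. We call $H$
{\em adapted\/} if it has no zero on $O_1,\dots,O_{k-2},\J$, is negative on $O_1$ and $O_2$,
and has alternating signs on $O_2,\dots,O_{k-2},\J$. Lemma 4 has two consequences.

\begin{itemize}
\item[(A)] Given fewer than $N$ empty ovals in $\Delta$, there is an adapted $H$ that is
positive on all of them. Indeed, add a further empty oval to $\Gamma$, and orient it so
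that the hypothesis of Lemma 4 holds.
\item[(B)] If $m=9$ and $(\epsilon_2,\epsilon_1)\ne(-1,1)$, there is an adapted $H$ that
changes sign on every empty oval. Indeed, take $\Gamma=\J\cup O_2\cup O_1$. The required
orientation makes $O_2$ negative and $O_1$ positive with respect to $\J$.
\end{itemize}

For adapted $H$, put $U=\Delta\cap\{H>0\}$. If $H$ is positive somewhere on an empty oval
of $\Delta$, we take the marked point of that oval in $U$. Each component of $U$ lies
either inside or outside $O_1$. Its exterior boundary is an oval of $H$ in $\Delta$, and
different components give different ovals.

An odd path crosses $w$ circles on which the signs of $H$ alternate. So it meets $H$ at
least $w-1$ times outside $\Delta$. Since $\deg H=(w-1)+4$, we obtain:
\begin{equation}\label{two}
\text{every line meets $U$ in at most two intervals.}
\end{equation}
In particular, for an inner point $B\in U$,
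\begin{equation}\label{mer}
\text{two opposite meridians of $B$ cannot both meet $U\setminus\Int O_1$.}
\end{equation}

\begin{lemma}
Assume that $A$ has at least $2r$ groups, where $4\le2r<N$. Then some adapted curve has at
least $2r$ ovals in $\Delta$.
\end{lemma}

{\em Proof:\/}
Choose one oval in each of $2r$ consecutive groups, and take $H$ positive on them by (A).
By Lemma 2, any two chosen ovals of the same kind belong to an $O_1$-jump $(B,X,D,Y)$ made
of chosen ovals. It suffices to show that these four points lie in different components of
$U$.

Suppose that a path in $U$ joins $X$ to $Y$. It lies outside $O_1$, so it avoids $[BD]$.
Close it up with the segment $[YX]\subset\Delta$, which crosses $[BD]$ once. The winding
numbers of this loop about $B$ and $D$ in the disc $\Delta$ differ by one. One of them, say
the one about $B$, is non-zero. The meridian of $B$ turns by less than $\pi$ along $[YX]$,
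hence by more than $\pi$ along the path. This contradicts (\ref{mer}).

Thus $X$ and $Y$ lie in different components. A path in $U$ from $B$ to $D$ would cross the
line $XY$ inside $O_1$, in a third component. This contradicts (\ref{two}). $\Box$

\begin{lemma}
Let $B$ be an inner oval.

(1) In a full turn, $\F_B$ has at most three $\J$-jumps over the sequence of median ovals.

(2) Let $m=9$, let $X_1,X_2,X_3$ surround $B$, and let $H$ be adapted, with
$B,X_1,X_2,X_3\in U$. Then $\R H$ consists of an oval $\Omega$ separating $O_2$ from $\J$,
and of four empty ovals $V_0,V_1,V_2,V_3$ around $B,X_1,X_2,X_3$. The sextic $H$ is dividing.
In its complex orientation, $V_1,V_2,V_3$ turn in the same direction as $\Omega$, and $V_0$
turns in the opposite direction.
\end{lemma}

{\em Proof:\/}
The number of $\J$-jumps in a full turn over a non-empty sequence of ovals is odd. Consider
median ovals $X_1,\dots,X_j$, with $j=3$ or $5$, met in this order with a $\J$-jump between
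any two successive ones. Let $H$ be adapted, with $B$ and all $X_i$ in $U$. Such an $H$
exists by (A).

Around $B$, the meridians through the $X_i$ alternate with the meridians opposite to them.
A path in $U$ joining two of the $X_i$ would cross one of the latter, contrary to
(\ref{mer}). So $B,X_1,\dots,X_j$ lie in different components of $U$. Let $V_0,\dots,V_j$
be their exterior boundaries.

The points $B,X_1,X_2,X_3$ are not in convex position in any order. Each non-singular real
conic through them therefore has two odd arcs. It meets $H$ at least $2(w-1)$ times outside
$\Delta$, and at least twice on each of $V_0,\dots,V_3$. This already makes $2(m-3)$
intersections, so the conic cannot pass through $X_4$. This proves (1).

Let $m=9$. As $H$ has opposite signs on $O_2$ and $\J$, an oval $\Omega$ of $H$ separates
them. Each of the conics above meets $\Omega$ four times and each $V_i$ twice. A generic
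point of $\R H$ lies on such a conic, so $H$ has no other oval. Hence the components of $U$
are discs, and the $V_i$ are empty.

The pencil of conics defines a map $H\to\mathbb{C}P^1$ whose fibres over real points are
entirely real. So $H$ is dividing, and its complex orientation is the pull-back of an
orientation of $\R P^1$. The direction of $V_i$ is thus the direction in which the conics
rotate about the base point inside $V_i$. Choose linear coordinates in which $X_1,X_2,X_3$
lie on the positive axes and $B$ is proportional to $(1,1,1)$. The cyclic permutation of
the coordinates preserves the pencil. Having order 3, it preserves the orientations of the
pencil and of the sphere. Hence $V_1,V_2,V_3$ turn in the same direction.

Finally, let $s$ be the number of the $V_i$ that turn like $\Omega$. The
Rokhlin--Mishachev formula reads $-12+16s=36$, so $s=3$. $\Box$

\medskip
For $m=9$, part (1) is Lemma 4 of \cite{flt}, where it is proved with pencils of cubics.

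\subsection{Proof of Theorem 3}

(1) If $A$ had ten or more groups, Lemma 5 would give an adapted sextic with ten ovals in
$\Delta$. This sextic also has an oval separating $O_2$ from $\J$, which surrounds these
ten. This is impossible.

\medskip
(2) In degree 9, the Orevkov formulas give:
\[
\begin{array}{c|l}
(\epsilon_2,\epsilon_1)&\\ \hline
(+,+)& a=4+c,\quad b=-4-2c\\
(+,-)& a=5-2c,\quad b=-1-c\\
(-,-)& a+3b+5c=12\\
(-,+)& c=-1,\quad a+3b=7
\end{array}
\]
In the last case there is nothing to prove. In the other cases, take $H$ as in (B), so that
Lemma 6(2) applies. Choose the half $H_+$ for which $\Omega$ is negative with respect to
$\J$. Then $n_H$ equals $0$ outside $\Omega$ and inside $V_0$, equals $4$ inside
$V_1,V_2,V_3$, and equals $2$ elsewhere.

For a component $R$ of $\R P^2\setminus(\R A\cup\R H)$, put
$e(R)=\chi(R)-\frac14(\text{number of corners of }R)$. This quantity is additive under
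subdivision. Write $\int f=\sum_R f(R)e(R)$. The Rokhlin--Mishachev formula gives
$\int n_A^2=81$ and $\int n_H^2=36$.

Let $\rho$ be the number of real points of $A\cap H$. Smooth them in accordance with the
complex orientations, and keep the $54-\rho$ imaginary nodes (Brusotti's theorem). We get a
curve of degree 15, with one half obtained by gluing $A_+$ and $H_+$. Around a real node,
$n_A+n_H$ takes values $x,x+2,x,x-2$, and the smoothing joins the two corners with value
$x$. The sum in the Rokhlin--Mishachev formula therefore exceeds $\int(n_A+n_H)^2$ by
\[
\tfrac14\big(2x^2+(x+2)^2+(x-2)^2\big)-x^2=2
\]
for each real node. Hence $\int(n_A+n_H)^2+2\rho=225-4\sigma$, with $0\le\sigma\le54-\rho$.
This gives $\int n_An_H=54-\rho-2\sigma$, and so
\begin{equation}\label{link}
\Big|\int n_An_H\Big|\le54-\rho .
\end{equation}

For an oval $O$ of $A$, let $\mu(O)$ be the integral of $n_H$ over $\Int O$. Since
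$\int n_H=6$, we have
\[
\frac12\int n_An_H=3-\sum_O\epsilon(O)\mu(O),\qquad \mu(O_2)=6,\quad\mu(O_1)=0 .
\]
Each of the 26 empty ovals meets $H$ in a positive even number of points, and $\rho\le54$.
So either all of them meet $H$ twice and $\rho=52$, or exactly one meets $H$ four times and
$\rho=54$.

The interior of an oval met twice is cut into two digons, each with $e=1/2$. Then $\mu=1$,
$3$ or $1$ according as the oval is outer, median or inner. The interior of an oval met
four times is cut into a quadrangle, with $e=0$, and two digons on which $n_H$ has the same
value. Then $\mu$ differs by $1$ from the value just given. In both cases, (\ref{link})
yields
\[
|3-6\epsilon_2-a-3b-c|\le1 .
\]
In the first three rows of the table, this reads $|4c+5|\le1$, $|4c-5|\le1$ and
$|4c-3|\le1$. Thus $c=-1$, $1$ and $1$ respectively, that is, $c=-\epsilon_1$. $\Box$

\subsection{Proof of Theorems 1 and 2}

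Let $m\ge9$ and $\alpha=0$. Then $t(O_1)=c$, and $t(O_i)=t=b+c$ for $i\ge2$. Since $N$ is
even, $t$ is even.

\medskip
{\em Case 1: $A$ has an $O_1$-jump, or $\beta=0$.\/}
By Lemma 2, $t=0$. The Orevkov formula for the sign $-\epsilon_1$ then has left-hand side
zero, so all non-empty ovals have the sign $\epsilon_1$. The other formula gives
\begin{equation}\label{c}
c=-(k-2)^2\ \text{ if }\epsilon_1=1,\qquad c=(k-2)(k-2+\eta)\ \text{ if }\epsilon_1=-1 .
\end{equation}
In particular $b=-c\ne0$, so $\beta\ne0$. The signs alternate within each group, so there
are at least $2|c|\ge2(k-2)^2$ groups.

Suppose that $m$ is even. As $2(k-2)^2<N$, Lemma 5 gives a non-singular curve of degree
$2k-3$ with at least $(k-2)(2k-4)$ ovals. Harnack's bound allows only $(k-2)(2k-5)$, a
contradiction.

Suppose that $m$ is odd. In the Orevkov inequalities, the positive inner ovals and the
negative median ovals belong to one class, and the other empty ovals to the other. As
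$b=-c$, these two sets have $N/2+c$ and $N/2-c$ elements. By (\ref{c}), the smaller set has
at most $3k-3$ elements, and $O_1$ belongs to the class of the larger one. The classes of
$O_1,\dots,O_{k-2}$ alternate. Counting $\J$ as well, we get
\[
\frac{k(k+1)}2\le(3k-3)+\frac{k-2}2+1 .
\]
This means $k^2-6k+6\le0$, so $k=4$ and $m=9$.

For $m=9$, there are at most eight groups by Theorem 3(1). Hence $|c|\le4$, and (\ref{c})
gives $\epsilon_1=\epsilon_2=1$, $c=-4$ and $b=4$. There must then be four inner groups,
each with sum of signs $-1$, and four median groups, each with sum of signs $1$. All the
assertions of Theorem 2 hold for $A$.

\medskip
{\em Case 2: $A$ has no $O_1$-jump, and $\beta\ge1$.\/}
We show that this case does not occur. Take $C$ as in Lemma 3. Call a {\em chain\/} a
sequence of ovals, all inner or all median, met by $\F_C$ consecutively and without
$\J$-jump. The signs alternate along a chain, and the inner ovals other than $C$ form at
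most one chain.

By Lemma 6(1), the $\J$-jumps divide the median ovals into $j$ runs, with $j=1$ or $3$. The
inner chain interrupts at most one run, so the median ovals form at most $j+1$ chains. Thus
\[
|b|\le j+1\le4,\qquad |c|\le1,
\]
and $t\le4$ because $t$ is even. Let $p$ and $q$ be the numbers of positive and negative
ovals among $O_2,\dots,O_{k-2}$. Note that $q+\eta/2>0$, and that $q+\eta/2=w/2$ if $p=0$.

If $\epsilon_1=1$, the Orevkov formulas are
\[
pt+c=-(p+1)^2,\qquad (q+\eta/2)\,t=q(q+\eta).
\]
They give $t\ge0$, hence $p=0$, $c=-1$ and $2wt=w^2-\eta$. As $w\ge3$, this forces $\eta=0$
and $t=w/2$. Since $t$ is even and $t=b-1\le3$, we get $m=10$.

If $\epsilon_1=-1$, the formulas are
\[
pt=-p^2,\qquad (q+\eta/2)\,t+c=(q+1)(q+1+\eta)\ge2 .
\]
They give $t>0$, hence $p=0$ and $(w+2)^2-\eta=2wt+4c\le8w+4$. So $w\le4$, and $m=9$ or
$10$.

\medskip
Let $m=9$. The last equation becomes $3t+2c=12$, so $c=0$ and $b=4$. Then $j=3$, and three
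median ovals surround $C$. This contradicts Theorem 3(2).

\medskip
Let $m=10$. Here we use cycles in the double plane coming from a pencil of lines, a method
of Viro and Shustin (see \cite{sh}). Every line of $\F_C$ meets $C\cup O_1\cup O_2\cup O_3$
in at least eight points, so the tangencies of the pencil with these four ovals come in
zigzags. Straighten the zigzags as in \cite[\S3]{or1}: in local coordinates in which the
lines are $x=\text{const}$, the piece $y^3-y=x$ is replaced by $y^3+y=x$. We obtain a
smooth conjugation-invariant surface of degree 10 and genus 36. It is still a simple
branched covering of the pencil, and its ovals are met in the same order as before. The
double covering $Z$ of $\mathbb{C}P^2$ branched along it has $b_2=74$ and signature $-48$.
Hence $b_2^-(Z)=61$.

The disc bounded by an empty oval lifts to a sphere in $Z$ with self-intersection $-2$.
Between two consecutive ovals of a chain, each line of the pencil has exactly two imaginary
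points on the branch surface. Join them by a conjugation-invariant arc that crosses the
real line once, between the same two branches of the nest as the two ovals. These arcs can
be chosen continuously, and they shrink to the points of tangency at both ends. Their union
lifts to a matching sphere of the pencil. It has self-intersection $-2$ and meets the
sphere of each of the two ovals transversally at one point.

A chain of $l$ ovals thus gives a negative definite lattice of type $A_{2l-1}$. The spheres
of different chains are disjoint from each other and from the sphere of $C$. The 33 empty
ovals other than $C$ form at most five chains. So $H_2(Z)$ contains a negative definite
lattice of rank at least
\[
2\cdot33-5+1=62>61,
\]
a contradiction.

Only Case 1 with $m=9$ remains, and Theorems 1 and 2 follow. $\Box$

\end{document}
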